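\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Strong Subadditivity and the Free Entropy Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that neither of Voiculescu's free entropies $\chi$ and $\chi^*$ is
strongly subadditive. The inequality fails by an arbitrarily large amount for
four selfadjoint operators, with all entropies finite. We then determine every
inequality among the joint nonmicrostates entropies of $n$ tuples: for each $n$
the closure of the set of entropy functions is an explicit polyhedral cone.
Every point of this cone is also a limit of microstates entropy functions, and
for three tuples the two entropies have the same cone.
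\end{abstract}

\maketitle

\section{Introduction}

Voiculescu defined two analogues of Shannon's differential entropy for tuples of
selfadjoint operators in a tracial von Neumann algebra. The microstates entropy
$\chi$ of [16] measures volumes of sets of matrices, and the nonmicrostates
entropy $\chi^*$ of [18] is an integral of free Fisher information. Both are
subadditive and both are maximized, for given variances, by semicircular
families. Additivity of $\chi$ forces freeness [3]. One always has
$\chi\le\chi^*$ [2], and the inequality can be strict when both sides are finite
([11], see also [6]).

The basic inequality of the classical theory is strong subadditivity. Is it true
for tuples $X,Y,Z$ that
\begin{equation}\label{ssa}
\chi(X,Y,Z)+\chi(Y)\le\chi(X,Y)+\chi(Y,Z),
\end{equation}
and is this true of $\chi^*$? Any conditional free entropy which obeys the chain
rule and decreases under further conditioning would give \eqref{ssa}. We have not
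found the question decided in the literature for either entropy.

It is the first case of a general problem. Given tuples $X_1,\dots,X_n$ and
$S\subset\{1,\dots,n\}$, write $X_S$ for the concatenation of the $X_i$ with
$i\in S$. Which functions of $S$ arise as the entropy of $X_S$? For discrete
random variables the closure of the set of entropy functions is a convex cone.
When $n\ge4$ it satisfies inequalities beyond Shannon's [19], it is not
polyhedral [8], and no description of it is known.

We show that \eqref{ssa} is false for both entropies, and we solve the general
problem for $\chi^*$. Let $\mathcal K_n$ be the set of functions of the form
\[
f(S)=\sum_{i\in S}a_i(S),
\]
where each $a_i(S)$ is a nonincreasing function of $S$. This is a polyhedral
cone. We prove that for every $n$ it is the closure of the set of finite
functions $S\mapsto\chi^*(X_S)$. Hence there is a finite test for whether a
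linear inequality holds for $\chi^*$. The tuples which approximate a given
$f\in\mathcal K_n$ have $\chi$ and $\chi^*$ as close as we please, so every
inequality that fails the test also fails for $\chi$. For $n=3$ this determines
the microstates cone as well. For $n\ge4$ we prove only that the microstates
cone contains $\mathcal K_n$.

The examples rest on the fact that a tuple can be forced onto a small part of its
microstate space by the presence of other variables. This goes back to [17].
The closest earlier examples are those of [5, \S4.4], [11] and [6], where one
variable almost commutes with a semicircular family and so imposes a block
structure which the distribution of the family does not show. We use several
witnesses for one block structure. Any one of them lowers the entropy, and the
others then cost almost nothing. To control which sets of tuples possess a
witness we conjugate the witnesses by free Haar unitaries and distribute these
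unitaries, following the secret sharing scheme of [4]. Up to sign,
$\mathcal K_n$ is a cone of cooperative games introduced by Sprumont [14].

Section 2 fixes notation and states the results we quote. Section 3 describes
$\mathcal K_n$ and shows that it contains the entropy functions of $\chi^*$.
Section 4 estimates the entropy of a semicircular family with a hidden
projection. Section 5 gives the counterexample to \eqref{ssa} in four variables.
Section 6 realizes all of $\mathcal K_n$ and draws the consequences.

\section{Preliminaries}

A tuple is a finite list of selfadjoint elements in a von Neumann algebra with a
faithful, normal, tracial state $\tau$. We write $|x|_2=\tau(x^*x)^{1/2}$,
$[n]=\{1,\dots,n\}$ and $c_0=\frac12\log(2\pi e)$. A semicircular family consists
of freely independent semicircular elements of mean $0$ and variance $1$. The
empty tuple has entropy $0$.

For a $d$-tuple $X$, $\Gamma_R(X;m,k,\gamma)$ is the set of $d$-tuples of
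selfadjoint $k\times k$ matrices of norm at most $R$ whose normalized moments of
degree at most $m$ are within $\gamma$ of those of $X$. Lebesgue measure, denoted
by $\vol$, is taken with respect to the inner product given by the unnormalized
trace. Then
\[
\chi(X)=\sup_R\inf_{m,\gamma}\limsup_{k\to\infty}
\Big(k^{-2}\log\vol\Gamma_R(X;m,k,\gamma)+\frac d2\log k\Big).
\]
If $(s_x)_{x\in X}$ is a semicircular family free from $X$, put
$x^t=x+\sqrt t\,s_x$ and $X^t=(x^t)_{x\in X}$. With $\Phi^*$ the free Fisher
information,
\[
\chi^*(X)=dc_0+\frac12\int_0^\infty\Big(\frac d{1+t}-\Phi^*(X^t)\Big)dt .
\]
We use the following known results.

\begin{itemize}
\item[(P1)] ([16]) $\chi(X,Y)\le\chi(X)+\chi(Y)$, and a semicircular $d$-tuple has
entropy $dc_0$. If a single selfadjoint $x$ has distribution $\mu$, then
\[
\chi(x)=\iint\log|s-t|\,d\mu(s)d\mu(t)+\tfrac34+\tfrac12\log2\pi\le c_0+\log|x|_2 .
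\]
For one variable the definition gives this value for every $R>\|x\|$, and also
with $\liminf$ in place of $\limsup$.

\item[(P2)] ([18]) If $E_{X,t}$ is the trace preserving conditional expectation onto
$W^*(X^t)$, then $\Phi^*(X^t)=t^{-1}\sum_{x\in X}|E_{X,t}s_x|_2^2$. For a single
selfadjoint $\chi^*(x)=\chi(x)$.

\item[(P3)] ([2]) $\chi(X)\le\chi^*(X)$.

\item[(P4)] (Voiculescu's asymptotic freeness; see [1, Chapter 5]) Free projections
are limits in distribution of projection matrices. Given such matrices, adjoin
independent normalized GUE matrices. The joint moments converge in probability
to those of the projections and a semicircular family free from them, and the
GUE matrices have norm at most $3$ with probability tending to $1$.
\end{itemize}

Finally, let $F$ be the distribution function of the semicircle law and put
$\psi=\exp(2\pi iF)$. This is a continuous function on $\mathbb R$, and $\psi(b)$
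is a Haar unitary whenever $b$ is semicircular.

\section{The Cone}

We first list the generators of $\mathcal K_n$. We then split $\chi^*$ into one
term for each variable, in such a way that each term decreases when variables
are added.

\subsection{Monotone Allocations}

All functions on the subsets of $[n]$ below are real valued and vanish at
$\emptyset$.

\begin{definition}
$\mathcal K_n$ is the set of functions $f$ for which there are real numbers
$a_i(S)$, $i\in S\subset[n]$, with $f(S)=\sum_{i\in S}a_i(S)$ and
$a_i(S')\le a_i(S)$ whenever $i\in S\subset S'$.

A family $\mathcal F$ of subsets of $[n]$ is a veto family with center $i$ if it is
closed under passing to supersets, each of its members contains $i$, and
$\{i\}\notin\mathcal F$.
\end{definition}

The next lemma is due to Sprumont [14]. We include its short proof.

\begin{lemma}\label{gen}
$f\in\mathcal K_n$ if and only if
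\begin{equation}\label{decomp}
f(S)=\sum_{i\in S}\mu_i-\sum_{\nu=1}^L\lambda_\nu1_{\mathcal F_\nu}(S)
\end{equation}
for some $L\ge0$, $\mu_i\in\mathbb R$, $\lambda_\nu>0$ and veto families
$\mathcal F_\nu$. In particular $\mathcal K_n$ is a closed polyhedral cone.
\end{lemma}

\begin{proof}
Given the $a_i$, put $\mu_i=a_i(\{i\})$. The function which equals $\mu_i-a_i(S)$
when $i\in S$ and $0$ otherwise is nonnegative and nondecreasing. It is a
positive combination of the indicators of its superlevel sets at positive levels,
and these are veto families with center $i$. Summing over $i$ gives
\eqref{decomp}. Conversely, given \eqref{decomp}, let $a_i(S)$ be $\mu_i$ minus
the sum of the terms $\lambda_\nu1_{\mathcal F_\nu}(S)$ whose chosen center is $i$.
\end{proof}

Every submodular function lies in $\mathcal K_n$, as one sees by taking
$a_i(S)=f(S\cap[i])-f(S\cap[i-1])$. The converse is false. For the veto family
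\begin{equation}\label{F0}
\mathcal F_0=\big\{\{1,2\},\{2,3\},\{1,2,3\}\big\}
\end{equation}
the function $-1_{\mathcal F_0}$ is not submodular.

\subsection{An Allocation for $\chi^*$}

For an entry $x$ of a tuple $X$ define
\[
\alpha(x;X)=c_0+\frac12\int_0^\infty
\Big(\frac1{1+t}-\frac1t|E_{X,t}s_x|_2^2\Big)dt .
\]

\begin{lemma}\label{alloc}
$\alpha(x;X)$ is well defined in $[-\infty,\infty)$, and
\begin{itemize}
\item[(a)] $\alpha(x;X)\le c_0+\log|x|_2$;
\item[(b)] $\chi^*(X)=\sum_{x\in X}\alpha(x;X)$;
\item[(c)] $\alpha(x;X')\le\alpha(x;X)$ if $X$ is a subtuple of $X'$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $E_{X,t}$ is an orthogonal projection,
\begin{equation}\label{var}
|E_{X,t}s_x|_2^2=\sup_{\zeta\in W^*(X^t)}
\big(2\operatorname{Re}\tau(s_x\zeta)-|\zeta|_2^2\big).
\end{equation}
It suffices to use polynomials in $X^t$, so the left side is lower
semicontinuous, hence measurable, in $t$. The choice
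$\zeta=\sqrt t\,(|x|_2^2+t)^{-1}x^t$ gives
\begin{equation}\label{cr}
t^{-1}|E_{X,t}s_x|_2^2\ge(|x|_2^2+t)^{-1}.
\end{equation}
Now $\int_0^\infty\big((1+t)^{-1}-(\sigma+t)^{-1}\big)dt=\log\sigma$ for
$\sigma\ge0$. Thus $\alpha(x;X)$ is well defined and (a) holds. Part (b) is (P2).
For (c) use the same $s_x$ for both tuples; then $W^*(X^t)\subset W^*(X'^{\,t})$.
\end{proof}

\begin{corollary}\label{incone}
If $X_1,\dots,X_n$ are tuples with $\chi^*(X_{[n]})>-\infty$, then
$S\mapsto\chi^*(X_S)$ belongs to $\mathcal K_n$.
\end{corollary}

\begin{proof}
Put $a_i(S)=\sum_{x\in X_i}\alpha(x;X_S)$. By Lemma \ref{alloc} these numbers are
finite, nonincreasing in $S$, and add up to $\chi^*(X_S)$.
\end{proof}

\section{Semicircular Families with a Hidden Projection}

Cut a Gaussian matrix into four blocks by a projection and change the variances
of the blocks, keeping the total variance of each row fixed. The limiting
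distribution is unchanged, but the matrix now ranges over a smaller volume. In
this section we show that the loss of volume appears in both entropies once the
projection can be approximately recovered from the other variables.

Let $p$ be a projection of trace $\theta\in(0,\frac12]$. Put $p_1=p$, $p_2=1-p$,
$\theta_a=\tau(p_a)$, and
\[
e_1=\sqrt{\theta_2/\theta_1},\qquad e_2=-\sqrt{\theta_1/\theta_2},\qquad
e=e_1p_1+e_2p_2=\frac{p-\theta}{\sqrt{\theta_1\theta_2}} .
\]
For $0\le\kappa<1$ define
\begin{gather*}
\Lambda_{p,\kappa}(h)=\sum_{a,b=1}^2\sqrt{1+\kappa e_ae_b}\;p_ahp_b,\\
D(\theta,\kappa)=-\frac12\sum_{a,b=1}^2\theta_a\theta_b\log(1+\kappa e_ae_b).
\end{gather*}
Then $\Lambda_{p,0}$ is the identity and $D(\theta,0)=0$. Direct computation gives
\begin{equation}\label{D}
D(\tfrac12,\kappa)=-\tfrac14\log(1-\kappa^2),\qquad
\lim_{\theta\to0}\frac{D(\theta,\kappa)}\theta=D_0(\kappa):=-\log(1-\kappa)-\frac\kappa2 .
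\end{equation}
The limit is uniform for $0\le\kappa\le\frac12$, and $D_0(\frac12)>0$.

The following is a special case of the band matrix computations in [12].

\begin{lemma}\label{semi}
Suppose $h_1,\dots,h_\ell$ is a semicircular family free from a von Neumann
algebra $B$ containing $p$. Then the $y_j=\Lambda_{p,\kappa}(h_j)$ form a
semicircular family, and for $b,b'\in B$
\[
\tau(b'y_jby_j)=\tau(b)\tau(b')+\kappa\,\tau(eb)\tau(eb').
\]
\end{lemma}

\begin{proof}
By the free Wick formula [9], the trace of a word in $B$ and the $h_j$ is a sum
over the noncrossing pairings which match equal indices. A pairing is evaluated
by repeatedly replacing an innermost pair $h_jbh_j$ with $\tau(b)$. Expanding the
$y_j$, we get the same rule for words in $B$ and the $y_j$, with $y_jby_j$
replaced by
\[
\sum_{a,a'}(1+\kappa e_ae_{a'})\tau(p_{a'}b)p_a=\tau(b)+\kappa\,\tau(eb)e .
\]
This gives the stated formula. For $b=1$ the replacement is $1$, so in a word in
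the $y_j$ alone every such pairing contributes $1$.
\end{proof}

Our witnesses for $p$ will have the form $g+\beta p$, with $g$ semicircular and
free from $p$.

\begin{lemma}\label{spike}
For $\beta\ge8$ the spectrum of $g+\beta p$ lies in $[-2,2]\cup[\beta-2,\beta+2]$.
The spectral projection $q$ of the second interval has trace $\theta$, and the
number $r=r(\beta,\theta)=(\tau(pq)-\theta^2)/(\theta_1\theta_2)$ satisfies
\[
1-8(\beta-2)^{-2}\le r\le1 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\|g\|=2$. Put $w=g+\beta p$. From
$w(1-p)=g(1-p)$ and $(w-\beta)p=gp$ we get
\[
\|q(1-p)\|\le\frac2{\beta-2},\qquad\|(1-q)p\|\le\frac2{\beta-2}.
\]
Hence $\|p-q\|<1$ and $\tau(q)=\theta$. Also
$\theta_1\theta_2(1-r)=|(1-q)p|_2^2\le4\theta(\beta-2)^{-2}$, and $\theta_2\ge\frac12$.
\end{proof}

\subsection{Upper Bound}

If the witnesses are multiplied by a large scalar $T$, then the semicircular
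perturbation in the definition of $\chi^*$ hardly disturbs them.

\begin{lemma}\label{upper}
Let $g,h$ be a semicircular family free from $p$, let $\beta\ge8$, and put
$y=\Lambda_{p,\kappa}(h)$. Suppose $Z$ is a tuple and $g+\beta p$ lies in the
unital $C^*$-algebra generated by $Z$. Then
\[
\limsup_{T\to\infty}\alpha\big(y;(TZ,y)\big)\le c_0-D(\theta,r^2\kappa).
\]
\end{lemma}

\begin{proof}
Take $q$ from Lemma \ref{spike} and put $q_1=q$, $q_2=1-q$. These projections lie
in $C^*(Z)$ because of the gap in the spectrum. We have
$\tau(eq_a)=r\theta_ae_a$, so by Lemma \ref{semi}
\[
|q_ayq_b|_2^2=\theta_a\theta_b\sigma_{ab},\qquad
\sigma_{ab}=1+r^2\kappa e_ae_b .
\]
Fix $t>0$ and set
\[
\zeta=\sqrt t\sum_{a,b}\frac{q_ay^tq_b}{\sigma_{ab}+t},\qquad
I(t)=\sum_{a,b}\frac{\theta_a\theta_b}{\sigma_{ab}+t}.
\]
Since $s_y$ is free from $(Z,y)$, we have
$\tau(s_yq_ay^tq_b)=\sqrt t\,\theta_a\theta_b$ and
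$|q_ay^tq_b|_2^2=\theta_a\theta_b(\sigma_{ab}+t)$. Therefore
$\tau(s_y\zeta)=|\zeta|_2^2=tI(t)$.

The algebra $W^*((TZ,y)^t)$ contains $y^t$ and the elements
$z+T^{-1}\sqrt t\,s_z$ for $z\in Z$. The latter converge in norm to $z$ as
$T\to\infty$. So the distance from $\zeta$ to this algebra tends to $0$, and
\eqref{var} yields
\[
\liminf_{T\to\infty}t^{-1}|E_{(TZ,y),t}s_y|_2^2\ge I(t).
\]
As $|y|_2=1$, the integrand which defines $\alpha(y;(TZ,y))$ is nonpositive by
\eqref{cr}. Fatou's lemma bounds the $\limsup$ in the statement by
\[
c_0+\frac12\int_0^\infty\Big(\frac1{1+t}-I(t)\Big)dt
=c_0+\frac12\sum_{a,b}\theta_a\theta_b\log\sigma_{ab}. \qedhere
\]
\end{proof}

\subsection{Lower Bound}

All of our tuples are triangular functions of a semicircular family, and the
corresponding maps of matrices scale volume by a constant.

\begin{lemma}\label{lower}
Let $\mathcal P$ be a finite set of free projections with traces in $(0,\frac12]$,
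and let $\xi_1,\dots,\xi_d$ be a semicircular family free from $\mathcal P$.
Suppose each entry of $X=(x_1,\dots,x_d)$ has one of the following forms, with
parameters that may depend on $j$:
\begin{itemize}
\item[(i)] $x_j=T\,v(\xi_j+\beta p)v^*$, where $T>0$, $\beta\ge0$, $p\in\mathcal P$,
and $v$ is a possibly empty product of unitaries $\psi(\xi_i)$ with $i<j$;
\item[(ii)] $x_j=\Lambda_{p,\kappa}(\xi_j)$, where $p\in\mathcal P$ and $0\le\kappa<1$.
\end{itemize}
Put $\omega_j=\log T$ in the first case and $\omega_j=-D(\tau(p),\kappa)$ in the
second. Then $\chi(X)\ge\sum_j(c_0+\omega_j)$.
\end{lemma}

\begin{proof}
Choose $k\times k$ projections converging jointly in distribution to $\mathcal P$.
Substituting them into (i) and (ii), with the scalar coefficients unchanged,
defines a homeomorphism $F_k$ of the space of $d$-tuples of selfadjoint
$k\times k$ matrices. When the earlier coordinates are fixed, the $j$th
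coordinate of $F_k$ is an invertible affine function of the $j$th input. In case
(i) its determinant has modulus $T^{k^2}$. In case (ii) the modulus is
$\prod_{a,b}(1+\kappa e_ae_b)^{k_ak_b/2}$, where $k_1$ and $k_2$ are the rank and
corank of the projection matrix. By Fubini's theorem $F_k$ multiplies volumes by
a constant $J_k$, and $k^{-2}\log J_k\to\sum_j\omega_j$.

Fix $R$ so large that every $F_k$ sends tuples of norm at most $3$ to tuples of
norm at most $R$. Given $m$ and $\gamma$, let $\Omega_k$ be the set of tuples of
norm at most $3$ which $F_k$ sends into $\Gamma_R(X;m,k,\gamma)$. Since $\psi$ is a
uniform limit of polynomials on $[-3,3]$, (P4) shows that the GUE measure of
$\Omega_k$ tends to $1$. Among sets of given Gaussian measure a centered ball has
the least volume. The ball of measure $\frac12$ has radius $(1+o(1))\sqrt{dk}$ and
dimension $dk^2$. By Stirling's formula
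\begin{equation}\label{vol}
\liminf_{k\to\infty}\Big(k^{-2}\log\vol F_k(\Omega_k)+\frac d2\log k\Big)
\ge dc_0+\sum_j\omega_j .
\end{equation}
As $F_k(\Omega_k)\subset\Gamma_R(X;m,k,\gamma)$, the lemma follows.
\end{proof}

\section{The Failure of Strong Subadditivity}

We now take two witnesses for the same projection. To keep the number of
variables down to four we also count the possible positions of the projection.
As in [15] and [7, \S5], this is done by comparing its unitary orbit with an
operator norm ball.

\begin{lemma}\label{pack}
For $0<j<k$ and $\delta>0$ there are at least $(2\delta)^{-2j(k-j)}$ projections
of rank $j$ in $M_k(\mathbb C)$ whose mutual distances in operator norm exceed
$\delta$.
\end{lemma}

\begin{proof}
For a $(k-j)\times j$ contraction $A$ let $P_A$ be the projection onto its graph.
Then
\begin{align*}
\|P_A-P_B\|&\ge\|(1-P_B)P_A\|\\
&=\|(1+BB^*)^{-1/2}(A-B)(1+A^*A)^{-1/2}\|\ge\tfrac12\|A-B\|.
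\end{align*}
Take a maximal set of contractions with mutual distances greater than $2\delta$.
The closed balls of radius $2\delta$ around them cover the unit ball, which has
real dimension $2j(k-j)$. Now compare volumes.
\end{proof}

\begin{theorem}\label{four}
For every $K>0$ there are selfadjoint elements $x,z$ and a semicircular family
$Y=(y_1,y_2)$ such that $\chi(x,Y,z)>-\infty$ and
\[
\chi(x,Y,z)+\chi(Y)\ge\chi^*(x,Y)+\chi^*(Y,z)+K .
\]
Hence strong subadditivity fails by at least $K$ for both $\chi$ and $\chi^*$,
with all terms finite.
\end{theorem}

\begin{proof}
Let $\tau(p)=\frac12$ and let $g,g',h_1,h_2$ be a semicircular family free from
$p$. For $\beta\ge8$ and $T>0$ put $\kappa=1-\beta^{-2}$ and
\[
x=T(g+\beta p),\qquad z=T(g'+\beta p),\qquad y_j=\Lambda_{p,\kappa}(h_j).
\]
By Lemma \ref{semi}, $Y$ is semicircular and $\chi(Y)=2c_0$. Below, $C$ stands for
various absolute constants.

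Apply the proof of Lemma \ref{lower} to $(x,Y,z)$, with a projection $P_k$ of rank
$\lfloor k/2\rfloor$. The first coordinate of any point of $F_k(\Omega_k)$ is within
$3T$ of $T\beta P_k$ in norm. Thus the conjugates of $F_k(\Omega_k)$ by unitaries $u$
and $u'$ are disjoint if $\|uP_ku^*-u'P_ku'^*\|>6/\beta$. All these conjugates
lie in the microstate space and have the same volume. By \eqref{D},
$D(\frac12,\kappa)\le\frac12\log\beta$. So Lemma \ref{pack} and \eqref{vol} give
\begin{align*}
\chi(x,Y,z)&\ge4c_0+2\log T-2D(\tfrac12,\kappa)+\tfrac12\log(\beta/12)\\
&\ge2\log T-\tfrac12\log\beta-C .
\end{align*}

By Lemma \ref{spike} the distribution of $x/T$ gives mass $\frac12$ to each of
$[-2,2]$ and $[\beta-2,\beta+2]$. Lemma \ref{alloc}, (P2) and (P1) then show that
\[
\alpha(x;(x,Y))\le\chi(x)\le\log T+\tfrac12\log\beta+C .
\]
Moreover $1-r^4\kappa^2\le4(1-r)+2(1-\kappa)\le C\beta^{-2}$. By Lemma \ref{upper},
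Lemma \ref{alloc}(c) and \eqref{D}, if $T$ is large enough in terms of $\beta$, then
$\alpha(y_j;(x,Y))\le-\frac12\log\beta+C$ for $j=1,2$. Adding the three terms,
\[
\chi^*(Y,z)=\chi^*(x,Y)\le\log T-\tfrac12\log\beta+C .
\]
Therefore
\[
\chi(x,Y,z)+\chi(Y)-\chi^*(x,Y)-\chi^*(Y,z)\ge\tfrac12\log\beta-C,
\]
and we take $\beta$ large. The last assertion follows from (P1) and (P3).
\end{proof}

\begin{corollary}
Let $H$ be $\chi$ or $\chi^*$. On tuples of finite joint entropy there is no
quantity $H(X|Y)$ which satisfies both $H(X,Y)=H(X|Y)+H(Y)$ and
$H(X|Y,Z)\le H(X|Y)$.
\end{corollary}

\begin{proof}
The two properties imply strong subadditivity.
\end{proof}

For $\chi$ the number four in Theorem \ref{four} cannot be lowered, because the
microstates of one selfadjoint are almost conjugate to each other. This is the
mechanism behind the one variable case of relative free entropy (cf.\ [13]).

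\begin{lemma}
If $y$ is a single selfadjoint, then
$\chi(X,y,Z)+\chi(y)\le\chi(X,y)+\chi(y,Z)$ for all tuples $X$ and $Z$.
\end{lemma}

\begin{proof}
Assume $\chi(y)>-\infty$. Fix $R>\max(1,\|y\|)$, $m$ and $\gamma$, and take
$\delta>0$ with $mR^{m-1}\delta<\gamma/2$. By ordering eigenvalues we can find
$m'\ge m$ and $\gamma'\le\gamma/2$ such that any two elements of
$\Gamma_R(y;m',k,\gamma')$ are unitarily conjugate up to an error $\delta$ in
$|\cdot|_2$. Write $\Gamma$ and $\Gamma'$ for microstate spaces with parameters
$(m,\gamma)$ and $(m',\gamma')$, and put $V=\vol\Gamma'(y)$.

For $b,b'\in\Gamma'(y)$, a unitary conjugate of the fiber of $\Gamma'(X,y)$ over $b$
lies in the fiber of $\Gamma(X,y)$ over $b'$. Averaging over $b'$, we see that the
former fiber has volume at most $V^{-1}\vol\Gamma(X,y)$. The same holds for $Z$.
The fiber of $\Gamma'(X,y,Z)$ over $b$ lies in the product of these two fibers, so
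\[
V\cdot\vol\Gamma'(X,y,Z)\le\vol\Gamma(X,y)\cdot\vol\Gamma(y,Z).
\]
Take normalized logarithms and use the last sentence of (P1) for $V$.
\end{proof}

\section{Realization of the Cone}

To realize a term $-\lambda1_{\mathcal F}$ of \eqref{decomp}, we give the center of
$\mathcal F$ a long semicircular family with a hidden projection of small trace. We
also give it one witness for each $W\in\mathcal F$, conjugated by a product of Haar
unitaries. The factors of this product are held by the other members of $W$.
A set in $\mathcal F$ can undo one of the conjugations, while a set outside
$\mathcal F$ sees only free variables. The small trace makes the entropy cost of the
witnesses negligible.

\begin{theorem}\label{real}
For every $f\in\mathcal K_n$ and $\epsilon>0$ there are tuples $X_1,\dots,X_n$ such
that for all $S\subset[n]$
\[
f(S)-\eps\le\chi(X_S)\le\chi^*(X_S)\le f(S)+\eps .
\]
\end{theorem}

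\begin{proof}
Write $f$ as in \eqref{decomp} and let $i_\nu$ be a center of $\mathcal F_\nu$. If
$L=0$, then free semicirculars with suitable variances will do, by Lemmas
\ref{alloc} and \ref{lower}. So assume $L\ge1$. The construction has parameters
$\beta\ge8$, $\theta\le\frac12$ and $T>0$, to be chosen in that order. Put
\[
\ell_\nu=\Big\lceil\frac{\lambda_\nu}{\theta D_0(1/2)}\Big\rceil,\qquad
\rho=\frac12\log(1+\beta^2\theta)\sum_\nu\#\mathcal F_\nu .
\]

Take free projections $p_1,\dots,p_L$ of trace $\theta$. Take a semicircular
family, free from them, which consists of
\[
h_{\nu,l}\ (l\le\ell_\nu),\quad g_{\nu,W}\ (W\in\mathcal F_\nu),\quad
b_{\nu,W,j}\ (W\in\mathcal F_\nu,\ j\in W\setminus\{i_\nu\}),\quad\xi_i\ (i\le n).
\]
Let $v_{\nu,W}$ be the product of the $\psi(b_{\nu,W,j})$ in increasing order of
$j$, and define
\[
c_{\nu,W}=v_{\nu,W}(g_{\nu,W}+\beta p_\nu)v_{\nu,W}^*,\qquad
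y_{\nu,l}=\Lambda_{p_\nu,1/2}(h_{\nu,l}).
\]
The tuple $X_i$ consists of all the $Tb_{\nu,W,i}$, of all the $Tc_{\nu,W}$ and
$y_{\nu,l}$ with $i_\nu=i$, and of one further entry $T_i\xi_i$. Give the weight
$c_0+\log T$ to each entry $Tb$ or $Tc$, the weight $c_0$ to each entry $y$, and
the weight $c_0+\log T_i$ to $T_i\xi_i$. Choose $T_i>0$ so that the weights in $X_i$
add up to $\mu_i$. For each entry $x$ the number $c_0+\log|x|_2$ equals the weight
of $x$, except that for the entries $Tc$ it is larger by
$\frac12\log(1+\beta^2\theta)$. The total excess is $\rho$.

Fix $S$. We begin with the upper bound. If $S\in\mathcal F_\nu$, then $X_S$ contains
the $y_{\nu,l}$, the entry $Tc_{\nu,S}$, and all the $Tb_{\nu,S,j}$. The
$C^*$-algebra generated by $c_{\nu,S}$ and the $b_{\nu,S,j}$ contains
$g_{\nu,S}+\beta p_\nu$. Apply Lemma \ref{upper} and Lemma \ref{alloc}(c) to these
$y_{\nu,l}$, and Lemma \ref{alloc}(a) to all other entries of $X_S$. We obtain
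\begin{equation}\label{up}
\limsup_{T\to\infty}\chi^*(X_S)\le\sum_{i\in S}\mu_i+\rho
-\sum_{\nu:\,S\in\mathcal F_\nu}\ell_\nu D(\theta,r^2/2).
\end{equation}

For the lower bound define $X_1',\dots,X_n'$ by replacing $y_{\nu,l}$ with
$h_{\nu,l}$ for every $\nu$ such that $S\notin\mathcal F_\nu$. We claim that $X_S'$ and
$X_S$ have the same distribution. Entries with different indices $\nu$ are free
from each other and from the $\xi_i$, so we may treat one such $\nu$ at a time.
If $i_\nu\notin S$, nothing has been changed. Suppose $i_\nu\in S$. No member of
$\mathcal F_\nu$ is contained in $S$, so for each $W\in\mathcal F_\nu$ we can choose
$j(W)\in W\setminus S$. Put $u_W=\psi(b_{\nu,W,j(W)})$. Let $B$ be the von Neumann
algebra generated by $p_\nu$ and all the semicirculars with index $\nu$ other than
the $b_{\nu,W,j(W)}$.

The $u_W$ are Haar unitaries, free from each other and from $B$, and
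$v_{\nu,W}=a_Wu_Wa_W'$ with $a_W,a_W'$ unitaries of $B$. It follows that $B$ and the
algebras $v_{\nu,W}Bv_{\nu,W}^*$ are all free. Indeed, an alternating product of
centered elements of these algebras is a word in $B$ and the $u_W^{\pm1}$ in which
consecutive occurrences of $u_W$ and $u_W^*$, in either order, are separated by a
centered element of $B$. Such a word has trace $0$. Thus the $c_{\nu,W}$ are free
from each other and from $B$. The other entries of $X_S$ with index $\nu$ are the
$y_{\nu,l}$ and some of the $Tb_{\nu,W,j}$. They lie in $B$, and by Lemma \ref{semi}
they are free multiples of semicirculars. The same description applies to $X_S'$,
which proves the claim.

Lemma \ref{lower} applies to $X'_{[n]}$, with the variables $b$ listed first, and
gives
\[
\chi(X'_{[n]})\ge\sum_{i=1}^n\mu_i-\sum_{\nu:\,S\in\mathcal F_\nu}\ell_\nu D(\theta,1/2).
\]
By (P1), $\chi(X'_{[n]})\le\chi(X_S')+\sum_{i\notin S}\mu_i+\rho$. Hence for every $T$
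\begin{equation}\label{low}
\chi(X_S)\ge\sum_{i\in S}\mu_i-\rho-\sum_{\nu:\,S\in\mathcal F_\nu}\ell_\nu D(\theta,1/2).
\end{equation}

It remains to choose the parameters. By Lemma \ref{spike}, $r\to1$ as
$\beta\to\infty$, uniformly in $\theta$. Fix $\beta$ so large that for all $\theta$
\[
\sum_\nu\lambda_\nu\Big|1-\frac{D_0(r^2/2)}{D_0(1/2)}\Big|<\frac\eps3 .
\]
As $\theta\to0$ we have $\rho\to0$, and by \eqref{D}
\[
\ell_\nu D(\theta,\kappa)\longrightarrow\lambda_\nu D_0(\kappa)/D_0(1/2)
\]
uniformly for $0\le\kappa\le\frac12$. So for small $\theta$ the right sides of
\eqref{up} and \eqref{low} are within $2\eps/3$ of $f(S)$, for every $S$. Take $T$
large and use (P3).
\end{proof}

Together with Corollary \ref{incone} this gives the main result.

\begin{theorem}\label{main}
For every $n$, the closure of the set of functions $S\mapsto\chi^*(X_S)$, where
$X_1,\dots,X_n$ range over all tuples with $\chi^*(X_{[n]})>-\infty$, is
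$\mathcal K_n$. The closure of the corresponding set for $\chi$ contains
$\mathcal K_n$.
\end{theorem}

\begin{corollary}\label{test}
The inequality $\sum_{S\ne\emptyset}t_S\,\chi^*(X_S)\ge0$ holds for all tuples of
finite joint entropy if and only if
\[
\sum_{S\ni i}t_S=0\ \text{ for every }i\qquad\text{and}\qquad
\sum_{S\in\mathcal F}t_S\le0\ \text{ for every veto family }\mathcal F .
\]
These conditions are also necessary for the inequality to hold for $\chi$.
\end{corollary}

\begin{proof}
Test the inequality on the generators in Lemma \ref{gen}.
\end{proof}

Applying Theorem \ref{real} to $-K1_{\mathcal F_0}$, with $\mathcal F_0$ as in
\eqref{F0}, shows how badly the classical picture fails. For either entropy $H$
write $I(X;Y)=H(X)+H(Y)-H(X,Y)$. Then $I(X_1;X_2)$ can be arbitrarily large while
$I(X_1;(X_2,X_3))$ is arbitrarily small.

For three tuples we can finish the microstates case.

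\begin{corollary}
For $n=3$ the closure of the set of finite functions $S\mapsto\chi(X_S)$ is also
$\mathcal K_3$. This cone is defined by subadditivity, $f(S\cup S')\le f(S)+f(S')$
for disjoint $S$ and $S'$, together with Han's inequality
\[
2f(123)\le f(12)+f(13)+f(23).
\]
\end{corollary}

\begin{proof}
Elements of $\mathcal K_3$ satisfy these inequalities by Definition 3.1. So does
$f(S)=\chi(X_S)$. Subadditivity is (P1), and Han's inequality follows from
\[
\big(\vol\Gamma_R(X_{123};m,k,\gamma)\big)^2\le
\prod_{i<j}\vol\Gamma_R(X_{ij};m,k,\gamma),
\]
which is the Loomis--Whitney inequality.

By Theorem \ref{main} it remains to see that the inequalities imply
$f\in\mathcal K_3$, as in [14]. Put $v(S)=\sum_{i\in S}f(i)-f(S)$. Then
$0\le v(ij)\le v(123)$ and $v(12)+v(13)+v(23)\le2v(123)$. So we can choose numbers
$w_1,w_2,w_3$ with sum $v(123)$ such that $0\le w_l\le v(123)-v(ij)$ whenever
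$\{i,j,l\}=[3]$. Then $w_i+w_j\ge v(ij)$. The numbers
\[
a_i(i)=f(i),\qquad a_i(ij)=f(i)-\frac{w_i\,v(ij)}{w_i+w_j},\qquad a_i(123)=f(i)-w_i,
\]
with $0/0$ read as $0$, satisfy Definition 3.1.
\end{proof}

For $n\ge4$ the cone satisfies inequalities of a new kind (cf.\ [10]). For example,
comparing the terms $a_i$ one at a time gives
\[
\chi^*(X_{123})+\chi^*(X_{234})\le\chi^*(X_{12})+\chi^*(X_{23})+\chi^*(X_{34}).
\]
This does not follow from subadditivity and inequalities of Han's type. Those
hold for any maximum of additive functions, whereas the displayed inequality
fails for $f(S)=-\min(\#(S\cap\{1,3\}),\#(S\cap\{2,4\}))$. We do not know whether
it holds for $\chi$.

\end{document}
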